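\documentclass[aps,twocolumn,prl]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{bm}
\usepackage{amsmath}

\begin{document}

\title{Exactly solvable training-induced criticality in martensites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that thermal cycling can bring a model martensite to a
critical state, a scenario so far supported theoretically only by
simulations. We use the automaton of P\'erez-Reche, Truskinovsky and
Zanzotto, which couples the phase change to plastic slip, with a
periodically modulated short-range kernel and an arbitrarily weak
asynchrony of the updates. A crystal with one dislocation loop and no
quenched disorder first transforms in a single avalanche. Cycling then
generates slip until shakedown. After that, the avalanches on both
cooling and heating have the size exponent $187/91$ of critical
percolation, and their durations have no cutoff. We obtain the law of
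the defect pattern after every cycle, and show that the results hold
for an open set of couplings.
\end{abstract}

\maketitle

Shape-memory alloys transform through bursts whose acoustic and
calorimetric signals are distributed as power laws
\cite{Vives,Carrillo}. In several of these materials the scaling is
absent at first, and appears only after the sample has been taken
repeatedly through the transition \cite{Carrillo,Cyc}. Such `training'
makes it possible to follow, cycle by cycle, the self-organization of
a system towards criticality \cite{Bak}. In this paper we solve
exactly a lattice model in which this process takes place.

Random-field models produce power-law avalanches when the amount of
disorder is tuned \cite{Sethna}. P\'erez-Reche, Truskinovsky and
Zanzotto \cite{PTZ} proposed that a martensite supplies the right
amount by itself, through the dislocations which accumulate during
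cycling \cite{Pons}. Their automaton reproduces numerically the loss
of the system-size events, the saturation of the defect density, and a
power law for the sizes. The durations do not scale unless quenched
disorder is added. Later simulations with a long-range kernel led to
the conjecture that the evolving disorder makes the system cross a
critical manifold \cite{PTZ16}. Scaling has also been obtained
numerically as an effect of inertia \cite{Salman}. Finite samples,
however, cannot separate a critical state from one with a large
cutoff. Exact exponents are known for fragmentation models of
martensite \cite{Cesana}, which contain neither slip nor training.
Rigorous results on self-organized criticality concern other settings,
such as percolation with a global feedback \cite{Cerf} or activated
random walks \cite{ARW}. To our knowledge no model of training has
been proved to become critical, and no exponent has been derived for
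one.

Our solution rests on a property of slip familiar from latent
hardening \cite{Ortiz}: the activation of one slip system inhibits its
competitors. Suppose that each small group of cells can slip in one of
two ways, and only once. Training then divides the crystal between two
kinds of groups, with different residual stresses, and an avalanche
remains confined to a cluster of one kind. On a triangular lattice,
equal proportions are exactly the percolation threshold
\cite{KestenBook}. A similar symmetry gives critical percolation
statistics to the domains of a quenched 2D ferromagnet \cite{Arenzon},
and percolation-like growth is known in strongly disordered magnets
\cite{Ji}. Here we show that the phase transformation itself generates
the required pattern.

We first recall the setting of Ref.~\onlinecite{PTZ}. Each cell $i$ of
a square lattice carries a scalar strain $e_i$, and the energy is
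\begin{equation}
\Phi=\sum_i\Big[\frac12(e_i-w_i)^2+g s_i^2\Big]
+\frac12\sum_{i,j}K_{ij}e_ie_j ,
\end{equation}
with wells at $w_i=d_i+as_i$. The integer $d_i$ measures slip, $s_i=0$
labels the austenite, $s_i=\pm1$ label the martensite variants, and
$g$ increases with temperature. We write $a$ for the transformation
strain and $b=1-2a$ for the distance between the martensite wells of
consecutive periods. For nearly reconstructive transformations $b$ is
small and slip is easy \cite{Bhatt}. Minimization over ${\bf e}$ gives
the local stresses $\delta_i=e_i-w_i$ in terms of the kernel
${\bf J}=({\bf 1}+{\bf K})^{-1}-{\bf 1}$, whose rows are taken to sum
to zero:
\begin{equation}
\label{stress}
\delta_i=\sum_{j\ne i}J_{ij}(w_j-w_i).
\end{equation}
A cell leaves its well when its strain passes the intersection with a
neighboring parabola. With $\eta=g/a+a/2$ and $\theta=\eta-a$, this
gives three moves:
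\begin{equation}
\label{moves}
\begin{aligned}
s_i=0,\quad |\delta_i|&>\eta: & w_i&\to w_i+a\,{\rm sgn}\,\delta_i,\\
s_i\ne0,\quad s_i\delta_i&<\theta: & w_i&\to w_i-as_i,\\
s_i\ne0,\quad s_i\delta_i&>b/2: & w_i&\to w_i+bs_i.
\end{aligned}
\end{equation}
They describe the direct transformation, the reverse transformation,
and slip ($d_i\to d_i+s_i$, $s_i\to-s_i$).

In one cycle $\eta$ is lowered quasi-statically from $1/2$ to $0$ and
raised back. No load is applied, and $\eta$ stays constant during an
avalanche. At each time step every unstable cell moves, independently,
with probability $r$. The simultaneous updating of
Ref.~\onlinecite{PTZ} is the case $r=1$, and we allow any $0<r<1$. The
size of an avalanche is its number of moves, and its duration is its
number of time steps. When the drive brings several cells exactly to
threshold, we release these marginal cells one at a time, completing
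each avalanche before starting the next. We show below that an
arbitrarily weak quenched field can replace this convention.

As in Ref.~\onlinecite{PTZ}, we let positive couplings between nearest
neighbors compete with negative ones between next-to-nearest
neighbors, but we modulate them periodically. We tile the square
lattice by five-cell crosses
\begin{equation}
\begin{array}{ccc}
 & x_1 & \\ y_1 & h & x_2\\ & y_2 &
\end{array}
\end{equation}
each made of a hub $h$, two soft arms $x_k$ and two stiff arms $y_k$.
Two crosses are called neighbors if their hubs differ by $\pm(2,1)$,
$\pm(-1,2)$ or $\pm(3,-1)$, so that the crosses form a triangular
lattice. The sample is an $L\times L$ array of crosses spanned by the
first two vectors, with free boundaries.

We fix any $0.47\le a<1/2$; the lower end is the value simulated in
Ref.~\onlinecite{PTZ}. From now on couplings, stresses and thresholds
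are measured in units of $b/60\le10^{-3}$. The slip threshold is then
$30$, and $\eta-\theta\ge470$. Inside a cross we set
\begin{equation}
\label{kernel}
\begin{gathered}
J_{hy_k}=200,\qquad J_{hx_k}=B_k=C_k+50,\\
J_{x_ky_k}=-C_k,\qquad J_{x_1x_2}=-10,\\
C_1=60,\qquad C_2=56 .
\end{gathered}
\end{equation}
In neighboring crosses, the hubs are coupled by $\epsilon=15b$, and
the stiff arms with equal index by $\epsilon'=b$. All other couplings
vanish.

This kernel comes from a nonnegative elastic energy. Let $X_k$ and
$Y_k$ be the values of $w-w_h$ on $x_k$ and $y_k$. A cross contributes
to $-{\bf w}\cdot{\bf Jw}$ the amount
\begin{equation}
\sum_k\big[(200-C_k)Y_k^2+2C_kX_kY_k+30X_k^2\big]+10(X_1+X_2)^2,
\end{equation}
which is nonnegative because $30(200-C_k)>C_k^2$. For an upper bound
we drop the negative couplings and use
$(w-w_h)^2\le4w^2+\frac43w_h^2$. The eigenvalues of $-{\bf J}$ are
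then below $822+12\epsilon<833$. In the original units they lie in
$[0,1)$, and hence ${\bf K}\ge0$.

We call a cross \emph{virgin} if $d=0$ on all its cells, and of
\emph{type} $k$ if $d=1$ on $x_k$ and $d=0$ elsewhere. A
\emph{cluster} is a maximal connected set of crosses of the same kind.
The crystal starts as austenite with a single minimal dislocation
loop: one cross, the seed, is of type 1, and all the others are
virgin. Our main results, valid for all the above $a$ and $r$, are the
following.

(i) \emph{Initial state.} In the first cooling all the virgin crosses
transform in one avalanche.

(ii) \emph{Shakedown.} After $n$ coolings the crosses other than the
seed are, independently, virgin, of type 1 or of type 2, with
probabilities $\lambda^n$, $p_n$ and $p_n$, where
\begin{equation}
\label{pn}
p_n=\frac{1-\lambda^n}{2},\qquad
\lambda=1-2\Big(\frac{1-r}{3-3r+r^2}\Big)^2 .
\end{equation}
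No cross slips twice, so the defect density increases monotonically
and saturates. With probability at least $1-L^2\lambda^n$ no virgin
cross is left after $n$ cycles. We then call the crystal trained.

(iii) \emph{Criticality.} Consider one cooling, or one heating, of the
trained crystal. Let ${\cal N}(S)$ and ${\cal D}(t)$ be the mean
numbers, per cross, of avalanches with size at least $S$ and with
duration at least $t$. As $L\to\infty$ (the estimates apply to both
the upper and the lower limit),
\begin{gather}
\label{size}
{\cal N}(S)=S^{1-\tau+o(1)},\qquad \tau=187/91,\\
\label{time}
c\,t^{-2}\le{\cal D}(t)\le t^{-96/91+o(1)},
\end{gather}
for large $S$ and $t$, with a constant $c>0$.

(iv) \emph{Approach to criticality.} Let $M_n$ be the mean sum of the
squared avalanche sizes, per cross and for $L\to\infty$, in either of
the two half-cycles following the $n$th cooling. Then, for large $n$,
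\begin{equation}
\label{moment}
M_n=\lambda^{-43n/18+o(n)} .
\end{equation}

To prove these statements we follow one cycle, assuming that it starts
from austenite with every cross virgin or of type 1 or 2. We shall see
that it ends in a state of the same form. In all the configurations
met below $w\in\{0,a\}$, except on a slipped arm, where
$w\in\{1-a,1\}$. Writing $l=3-k$, the internal stresses of a cross are
\begin{equation}
\label{internal}
\begin{aligned}
\delta_{y_k}={}&200(w_h-w_{y_k})-C_k(w_{x_k}-w_{y_k}),\\
\delta_{x_k}={}&B_k(w_h-w_{x_k})-C_k(w_{y_k}-w_{x_k})\\
&-10(w_{x_l}-w_{x_k}),
\end{aligned}
\end{equation}
and $\delta_h$ is minus the sum over the four arms. The neighboring
crosses change the stress of a hub by at most
$6\epsilon a<45b\le2.7$, and that of a stiff arm by at most
$6\epsilon'a<3b$. These external terms are nonnegative in austenite
and nonpositive in martensite, so they never promote slip.

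It follows that $-311<\delta_h<366$, and that $|\delta|\le180$ on the
arms. We shall find that on cooling martensite appears only for
$\eta\le110$, where $\theta\le-360$. On heating austenite appears only
for $\theta\ge-60b$, where $\eta>466$. Therefore no cell transforms
against the direction of the drive.

\begin{table*}
\caption{\label{tab} Internal stresses (\ref{internal}) during the
cooling of a cross of type $k$, with $l=3-k$. In row $m$ the first $m$
cells are martensite, with $w=a$ and $s=1$, except for $x_k$, which
goes from $w=1$ to $w=1-a$ and $s=-1$. The bold entry has the largest
modulus among the austenite cells.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$m$ & $h$ & $y_l$ & $y_k$ & $x_k$ & $x_l$\\
\hline
0 & $\bm{B_k}$ & $0$ & $-C_k$ & $-40$ & $-10$\\
1 & $B_k-616a$ & $\bm{200a}$ & $200a-C_k$ & $B_ka-40$ & $B_la-10$\\
2 & $B_k-416a$ & $C_la$ & $\bm{200a-C_k}$ & $B_ka-40$ & $50a-10$\\
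3 & $B_k-216a$ & $C_la$ & $-C_k(1-a)$ & $\bm{50a-40}$ & $50a-10$\\
4 & $B_kb-B_la$ & $C_la$ & $-C_kb$ & $90a-40$ & $\bm{60a-10}$\\
5 & $B_kb$ & $0$ & $-C_kb$ & $-40b$ & $-10b$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

On cooling, the slipped crosses transform first, in the order shown in
Table~\ref{tab}. In rows 0, 1 and 2 the bold entries are at least
$106$, $94$ and $34$, while the other austenite cells have $|\delta|$
at most $60$, $45$ and $15$. The external terms cannot close these
gaps. In row 3 the arm $x_k$ leads $x_l$ by $50b$, and neither has
external couplings. Every martensite entry satisfies
$s\delta\le60a<30$, so no slip occurs. The first four moves take place
in separate ranges of temperature. The last two occur in one event, at
$\eta=40-50a>15$, when the virgin crosses are still untouched.

The avalanches of this stage are easily identified. At $\eta=110$ all
the hubs of type 1 are marginal, while those of type 2 have
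$\delta<108.7$. A hub which moves adds $\epsilon a$ to the stress of
its neighbors, and so destabilizes precisely the untransformed ones of
type 1. Each avalanche therefore covers one whole cluster of type 1.
In the same way, at $\eta=200a$ the arms $y_l$ transform cluster by
cluster, for both types. The remaining collective events involve the
hubs of type 2, or the arms $y_k$ in crosses of type $k$. They cannot
leave a cluster, because the corresponding cells in crosses of the
other type have already transformed.

We turn to the virgin crosses. As long as some of their hubs are
austenite, one of these is adjacent to a transformed hub and has
$\delta\ge\epsilon a$. All of them thus move to $w=a$ in the range
$\epsilon a\le\eta\le6\epsilon a$. An arm cannot precede its hub,
since until then it has $|\delta|\le6\epsilon'a<\epsilon a$. In the
first cooling the process starts at $\eta=\epsilon a$, next to the
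seed. The third corner of any triangle with two transformed hubs has
$\delta\ge2\epsilon a$ and is unstable. The triangles of the sample
are connected through their edges, which proves (i).

Once a virgin hub has moved, Eq.~(\ref{internal}) gives
$\delta\ge60a-10>18$ on each of its austenite arms, whatever the state
of the other arms. All four therefore remain unstable until they move
to $w=a$. After moving, a stiff arm has $\delta\le60a<30$. The same
holds for a soft arm $x_k$, unless both $y_k$ and $x_l$ are still
austenite. In that case
\begin{equation}
\label{slip}
\delta_{x_k}=(C_k+10)a\ge66a>30,
\end{equation}
and $x_k$ can slip to $w=1-a$. If it does, it stays there, because its
stress is then at least $-40b$. Condition (\ref{slip}) can be met only
by the soft arm which transforms first. The two slips thus exclude
each other.

For $x_k$ to slip, two events are needed. At the first step in which
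any of $x_k$, $y_k$, $x_l$ moves, $x_k$ must move alone. At the next
such step, $x_k$ must be among the cells that move. The probability is
\begin{equation}
\frac{r(1-r)^2}{1-(1-r)^3}\cdot\frac{r}{1-(1-r)^3}
=\frac{1-\lambda}{2}
\end{equation}
for both values of $k$. The outcome depends only on the update trials
of the arms of that cross, counted from the move of its hub. It is
therefore independent between crosses and between cycles.

Heating starts with no external terms, with zero stress in the virgin
crosses, and with row 5 of Table~\ref{tab} in the slipped ones. In a
cross of type $k$ the least stable cell is $y_k$, with $\delta=-C_kb$.
Until it reverts, the other four cells have $s\delta\ge-10b$, external
terms included. The arm $y_2$ of a cross of type 2 has
$-59b<\delta\le-56b$, and the cells of a virgin cross have
$\delta>-45b$. Hence the crosses of type 1 are triggered first, at
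$\theta=-60b$, where the coupling between their arms $y_1$ makes each
cluster go in one avalanche. The crosses of type 2 are triggered next,
and the virgin ones last.

We check that heating causes no slip, in any order of the moves. After
$y_k$ reverts, the hub has $\delta\le B_k(1-a)-200a<-35$, and is
unstable until it reverts too. In the meantime $y_l$ and $x_l$, if
still martensite, have $\delta\le60a$, while $x_k$ has
$\delta\ge-40b$. After the hub reverts, $y_l$ and $x_l$ have
$\delta\le-50a$ until they follow. If $x_k$ is still martensite at
this point, its stress is
\begin{equation}
\delta_{x_k}=-40(1-a)-10w_{x_l}>-26,
\end{equation}
which is not enough to undo its slip. It returns to $w=1$ either
during this avalanche or, alone, at $\theta=40(1-a)<30$. The virgin
hubs revert for $-6\epsilon a\le\theta\le-\epsilon a$ and before their
arms, by the argument used for cooling. These arms then have
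$\delta\le-40a$ and follow. The cycle thus ends in austenite, with the
slip pattern left by the cooling. This completes the induction and
proves (ii).

We have also obtained two facts which hold in every half-cycle. Each
avalanche stays within one of the clusters present at its start, with
at most six moves per cross in the whole half-cycle (five in the
trained state). Each cluster of type 1 is traversed entirely by one
avalanche. By (ii), the crosses of either type form independent site
percolation on the triangular lattice, with density $p_n\to1/2$. The
seed and the boundary do not affect densities as $L\to\infty$.

We can now use the following theorems
\cite{KestenBook,Kesten,LSW,SW}. Let $\Pi(m)$ be the probability, at
density $1/2$, that a given site belongs to an occupied cluster of at
least $m$ sites. Let $\chi(p)$ be the mean size of the occupied
cluster at a given site, which is finite for $p<1/2$. Then
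\begin{equation}
\label{perc}
\Pi(m)=m^{-5/91+o(1)},\quad
\chi(p)=(\tfrac12-p)^{-43/18+o(1)},
\end{equation}
as $m\to\infty$ and as $p$ increases to $1/2$.

In the trained crystal, an avalanche of size at least $S$ lies in a
cluster of at least $S/5$ crosses. Such clusters contain a fraction
$2\Pi(S/5)$ of the crosses. Conversely, each cluster of type 1 with
between $S$ and $S^{1+\zeta}$ crosses gives an avalanche of size at
least $S$. For every $\zeta>0$ we thus have
\begin{equation}
\frac{\Pi(S)-\Pi(S^{1+\zeta})}{S^{1+\zeta}}
\le{\cal N}(S)\le\frac{10\,\Pi(S/5)}{S},
\end{equation}
and Eq.~(\ref{size}) follows from (\ref{perc}). The same two facts
give, once $\lambda^n<1/2$,
\begin{equation}
\chi(p_n)\le M_n\le36\,[\,2\chi(p_n)+\chi(\lambda^n)\,].
\end{equation}
Since $\frac12-p_n=\lambda^n/2$, this proves (iv).

For the durations we use the Russo--Seymour--Welsh bound: at density
$1/2$, an annulus of fixed shape contains a circuit of a given type
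with probability bounded below at all scales \cite{KestenBook}. A
region of side proportional to $t$ then contains, with probability
bounded below, a circuit of type 1 and diameter at least $2t$ enclosed
by a circuit of type 2. Clusters of this diameter therefore have
density at least $ct^{-2}$. An avalanche advances by at most one cross
per step, which gives the lower bound in (\ref{time}). On the other
hand, each step of an avalanche contains a move with probability at
least $r$. Lasting $t$ steps with fewer than $rt/2$ moves is
exponentially unlikely, so
${\cal D}(t)\le{\cal N}(rt/2)+5e^{-c't}$ with $c'>0$. This completes
the proof of (iii).

The trained state also has a dynamic exponent. Consider the avalanche
which covers the cluster of largest diameter at $\eta=200a$, and let
$\ell$ be the diameter measured along paths inside this cluster. The
duration is at least $\ell/2$. It is at most $\ell+1$ times the
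longest wait of an unstable cell, which is $O(\ln L)$ with probability
tending to one. By Theorem 1.1 and Corollary 1.2 of
Ref.~\onlinecite{DMMY}, $\ell=L^{z+o(1)}$ in probability, where $z$ is
the shortest-path exponent of critical percolation, whose published
numerical estimate is about $1.13$. This avalanche therefore lasts
$L^{z+o(1)}$ steps.

The numbers in (\ref{kernel}) require no fine tuning. Apart from the
ties among marginal cells, every comparison of a stress with a
threshold made above holds with a margin independent of $L$. Results
(i)--(iv) thus survive small changes of $a$ and of all the nonzero
couplings, even if these vary from cross to cross. They also survive
the addition to $\delta_i$ of a small bounded quenched field. If this
field is independent from cell to cell and continuously distributed,
all ties disappear and our release convention becomes unnecessary. The
clusters then transform at distinct temperatures, each carried along
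by its first unstable cell.

The two slips are equally likely because all the cells share the same
$r$. Even this can be given up if the stiff arms are connected
differently. Let $r$ take arbitrary values in $(0,1)$ on the five
cells of a cross, so that training produces the two types with
probabilities $\pi$ and $1-\pi$, where $0<\pi<1$. Regard the crosses
as the faces of a square grid, and $y_1$, $y_2$ as the two diagonals
of a face. Couple two stiff arms by $\epsilon'$ when their diagonals
share an end. Each stiff arm again has six external neighbors, so all
our stress bounds remain valid.

At $\eta=200a$ exactly one diagonal in each face is now marginal, and
the avalanches are the connected components of these diagonals (a
similar construction describes nodal domains in
Ref.~\onlinecite{BS}). The diagonals form two disjoint square
lattices. On each of them, the bonds in the two directions are
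marginal independently, with probabilities $\pi$ and $1-\pi$. This is
the critical line of anisotropic bond percolation \cite{KestenBook},
on which the tail of the cluster size is bounded above and below by
power laws \cite{GM}. The mutual exclusion of the two slips therefore
makes this stage of the cooling critical for every $\pi$, although the
other stages may then contain system-size events.

Our kernel was chosen to be solvable, and the proof does not cover the
homogeneous kernels of Refs.~\onlinecite{PTZ,PTZ16}. The size
exponents fitted for those, about $1.3$ and $1.67$ \cite{PTZ16},
differ from $187/91$, and their criticality remains unproved. Some
asynchrony is also needed here: for $r=1$ the four arms move together
and no slip is produced. For $r<1$, however, $r$ sets the speed of
training and has no effect on the final pattern. The transformation
curve of the trained crystal has steps, each made of many separate
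avalanches, and we make no prediction for the shapes of the signals.

In summary, we have proved that a periodic crystal with a single
defect can be trained from a supercritical to an exactly critical
response, with no quenched disorder and no tuning. The optimal amount
of plastic deformation is here one slip for each pair of competing
slip sites, and it is reached after a number of cycles logarithmic in
the sample size. The solution shows that long-range correlations of
the slip are not necessary for criticality, and that the defects
generated by cycling can remove the cutoff in the durations as well as
in the sizes.

\end{document}
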